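\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sing}{Sing}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{oss}[teo]{Remark}

\title[The two-phase Robin problem]{A short proof of existence and regularity for the two-phase Robin problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Guarino Lo Bianco, La Manna and Velichkov on minimizers of a two-phase free boundary problem with a Robin condition. One logarithmic estimate gives an explicit positive lower bound for the state function, even in the presence of a constant obstacle. A low obstacle is therefore never touched, and existence follows from the direct method. The smoothness of the regular part of the free boundary is obtained from an elementary estimate of a Newtonian potential.
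\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $D\subset\R^d$, $d\ge2$, be a smooth bounded open set and let $\beta>0$. The energy of a Sobolev function $u$ and a set $\Omega\subset\R^d$ of finite perimeter, with reduced boundary $\partial^*\Omega$, is
$$J_\beta(u,\Omega)=\int_D|\nabla u|^2\,dx+\beta\int_{\partial^*\Omega}u^2\,d\HH^{d-1}.$$
The data outside $D$ are a set $E\subset\R^d$ of finite perimeter and a function $v\in H^1_{loc}(\R^d)$. We assume that $v\ge m$ for a constant $m>0$ and that $\int_{\partial^*E}v^2\,d\HH^{d-1}<\infty$. With
\begin{align*}
\mathcal V&=\big\{u\in H^1_{loc}(\R^d)\ :\ u-v\in H^1_0(D)\big\},\\
\mathcal E&=\big\{\Omega\subset\R^d\ :\ \Per(\Omega)<\infty,\ \ \Omega=E\text{ in }\R^d\setminus D\big\},
\end{align*}
the problem is
\begin{equation}\label{e:pb}
\min\big\{J_\beta(u,\Omega)\ :\ u\in\mathcal V,\ \Omega\in\mathcal E\big\}.
\end{equation}
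It was introduced by Guarino Lo Bianco, La Manna and Velichkov. We give a new proof of their main result \cite[Theorem 1.1]{glv}. The explicit constant and the full range of H\"older exponents in (ii) are by-products of the argument.

\begin{teo}[Existence and regularity]\label{t:main}
Let $R$ be the radius of a ball of volume $|D|$ and set $c_0:=m\,e^{-2\beta R}$.
\begin{enumerate}[\rm(i)]
\item Problem \eqref{e:pb} has a solution.
\item Every solution $(u,\Omega)$ satisfies $u\ge c_0$, and $u\in C^{0,\gamma}_{loc}(D)$ for all $\gamma\in(0,1)$.
\item For every solution, $D\cap\partial\Omega$ is the union of two disjoint sets $\Reg(\partial\Omega)$ and $\Sing(\partial\Omega)$ with the following properties:
\begin{itemize}
\item $\Reg(\partial\Omega)$ is relatively open in $\partial\Omega$, it is a $C^\infty$ hypersurface, and the restriction of $u$ to it is $C^\infty$;
\item $\Sing(\partial\Omega)$ is closed in $D$; it is empty for $d\le7$, discrete for $d=8$, and has Hausdorff dimension at most $d-8$ for $d>8$.
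\end{itemize}
\end{enumerate}
\end{teo}

\begin{oss}
The H\"older estimate is an interior one, as in \cite{glv}, since the trace of $v$ on $\partial D$ need not be continuous. Sets are identified up to Lebesgue null sets, and (iii) refers to the usual representative, for which $\partial\Omega=\overline{\partial^*\Omega}$.
\end{oss}

\subsection{Strategy of the proof and plan of the paper}
Besides textbook facts, we use two classical results, both of which are also used in \cite{glv}: the regularity of almost-minimizers of the perimeter, and interior Schauder theory. They are stated in Section \ref{s:prelim}. No result of \cite{glv} is assumed.

\subsubsection{Non-degeneracy and existence}
The energy controls the perimeter only where $u$ stays away from zero. Following \cite{glv}, we therefore add the constraint $u\ge\eps$. In that paper the constraint is removed by a compactness argument. This requires H\"older estimates uniform in $\eps$, the diagonal construction of a limit set whose perimeter may a priori be infinite, and an optimality condition for the limit. Positivity is proved only at the end.

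We show instead that the constrained minimizers themselves satisfy $u\ge c_0$, whatever $\eps$ is (Section \ref{s:constrained}). The constrained problems with $0<\eps\le c_0$ then have the same solutions, and these solve \eqref{e:pb} (Section \ref{s:existence}). None of the three steps above is needed.

\subsubsection{H\"older continuity}
Continuity now has to be proved only for solutions of \eqref{e:pb} that are known to be positive. For these, $\Delta u$ is a measure which gives mass $O(r^{d-1})$ to balls of radius $r$, and the potential of such a measure is H\"older continuous (Proposition \ref{p:holder}).

\subsubsection{The free boundary}
Section \ref{s:regularity} keeps the scheme of \cite{glv}: almost-minimality gives $C^{1,\alpha}$ regularity, and an equation for the curvature starts a bootstrap. In \cite{glv} the bootstrap relies on the theory of transmission problems \cite{css,dong}, applied inductively to tangential derivatives. We observe that $u$ is a single layer potential plus a harmonic function. One kernel estimate (Lemma \ref{l:layer}) then treats all orders at once.

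\subsection{On lower bounds in Robin problems}
Lower bounds for one-phase problems were proved by Bucur and Luckhaus \cite{bl}, Caffarelli and Kriventsov \cite{ck}, and Bucur and Giacomini \cite{bg}. Adapting the competitor of \cite{ck}, the authors of \cite{glv} compare $(u,\Omega)$ with $(u\vee t,\Omega\cup\{u<t\})$ and find
$$\int_{\{u<t\}}|\nabla u|^2\,dx\le\beta t^2\Per(\{u<t\}).$$
From this they derive positivity through a differential inequality, an infinite iteration on the exponents, and a repetition of both to exclude a zero set of positive measure. They note that the De Giorgi iteration of \cite{bg} could be used as well.

The argument closest in form to ours is due to Bucur, Giacomini and Nahon \cite[Section 2]{bgn}. They treat the Robin problem in a fixed rough domain by a differential inequality for $\int_{\{u<t\}}|\nabla u|$. They need $|\{u<t\}|$ to be small for small $t$, and this follows in their case from superharmonicity. Our $u$ is subharmonic, and the bound must be uniform in $\eps$.

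The new point here is to vary $\Omega$ and $u$ \emph{separately}. We use the sets $\Omega\cup\{u<s\}$ of \cite{glv}, keeping $u$ fixed, to bound the surface term in the first variation with respect to $u$. The outcome is, formally,
$$\int_{\{u<t\}}|\nabla\log u|\,dx\le2\beta\,|\{u<t\}|,$$
and the isoperimetric inequality finishes the proof with no iteration and no smallness assumption. Testing with $1/u$ in order to estimate $\log u$ is a device of Moser \cite{moser}. The joint use of the co-area formula and the isoperimetric inequality is also classical; see Talenti \cite{talenti}.

\section{Preliminaries}\label{s:prelim}

\subsection{Finite perimeter and traces}
We refer to \cite{eg,maggi} for the following facts. Let $A^{(\theta)}$ be the set of points at which $A$ has density $\theta$. If $A$ has finite perimeter, then $\partial^*A\subset A^{(1/2)}$ and, by Federer's theorem,
\begin{equation}\label{e:federer}
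\HH^{d-1}\big(\R^d\setminus(A^{(0)}\cup A^{(1)}\cup\partial^*A)\big)=0.
\end{equation}
If $u\in H^1_{loc}(\R^d)$, then $\HH^{d-1}$-almost every point is a Lebesgue point of $u$. We always use the Lebesgue values of $u$; this defines the surface term of $J_\beta$. Since $D$ is smooth, $H^1_0(D)$ consists of the functions in $H^1(\R^d)$ that vanish almost everywhere outside $D$.

We write $\omega_d=|B_1|$, and $G$ denotes the fundamental solution of the Laplacian, $\Delta G=\delta_0$.

\subsection{The surface term}
The next lemma is proved by the duality argument of \cite{glv}.

\begin{lemma}[Semicontinuity]\label{l:lsc}
Let $u_n\ge0$ converge to $u$ weakly in $H^1_{loc}(\R^d)$. Let $\Omega_n$ and $\Omega$ have finite perimeter, with $\ind_{\Omega_n}\to\ind_\Omega$ in $L^1_{loc}(\R^d)$. Then
$$\int_{\partial^*\Omega}u^2\,d\HH^{d-1}\le\liminf_{n\to\infty}\int_{\partial^*\Omega_n}u_n^2\,d\HH^{d-1}.$$
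\end{lemma}
\begin{proof}
Fix $M>0$ and $\xi\in C^1_c(\R^d;\R^d)$ with $|\xi|\le1$. The functions $q_n=(u_n\wedge M)^2$ converge to $q=(u\wedge M)^2$ weakly in $H^1_{loc}$, and $\ind_{\Omega_n}\to\ind_\Omega$ strongly in $L^2_{loc}$. The Gauss--Green formula extends to bounded $H^1_{loc}$ functions by mollification and dominated convergence. Hence
$$\int_{\partial^*\Omega}q\,\xi\cdot\nu_\Omega\,d\HH^{d-1}=\int_\Omega\dv(q\xi)\,dx=\lim_{n\to\infty}\int_{\Omega_n}\dv(q_n\xi)\,dx\le\liminf_{n\to\infty}\int_{\partial^*\Omega_n}u_n^2\,d\HH^{d-1}.$$
Let $\xi$ tend to the outer normal $\nu_\Omega$ in $L^1(\partial^*\Omega,\HH^{d-1})$, and then let $M\to\infty$.
\end{proof}

\subsection{Two classical regularity theorems}
The first is Tamanini's theorem \cite{tam82,tam84}, in which the description of the singular set comes from Federer's dimension reduction (see also \cite[Chapter 28]{maggi}).

\begin{teo}[Almost-minimizers]\label{t:tamanini}
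Let $\Omega$ have finite perimeter and let $\alpha\in(0,\frac12)$. Suppose that for every open $D'\Subset D$ there is a constant $C$ such that
$$\Per(\Omega;B_r(x))\le\Per(\Omega';B_r(x))+Cr^{d-1+2\alpha}\quad\text{whenever}\quad\Omega'\Delta\Omega\Subset B_r(x)\subset D'.$$
Then $D\cap\partial^*\Omega$ is relatively open in $\partial\Omega$, and near each of its points $\Omega$ is, after a rotation, the subgraph of a $C^{1,\alpha}$ function. The set $D\cap\partial\Omega\setminus\partial^*\Omega$ is empty for $d\le7$, discrete for $d=8$, and has Hausdorff dimension at most $d-8$ for $d>8$.
\end{teo}

\begin{teo}[Schauder regularity for graphs]\label{t:schauder}
Let $B'\subset\R^{d-1}$ be a ball, $k\ge1$ and $\alpha\in(0,1)$. If $\eta\in C^{k,\alpha}_{loc}(B')$ and the distribution $\dv\big(\nabla\eta/\sqrt{1+|\nabla\eta|^2}\big)$ belongs to $C^{k-1,\alpha}_{loc}(B')$, then $\eta\in C^{k+1,\alpha}_{loc}(B')$.
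\end{teo}

For $k=1$ this is \cite[Theorem 8.32]{gt} applied to the difference quotients of $\eta$; for $k\ge2$ it is a case of \cite[Theorem 6.17]{gt}.

\section{A family of constrained problems}\label{s:constrained}

For $\eps\in[0,m)$ consider the problem
\begin{equation}\label{e:pb_eps}
I(\eps):=\inf\big\{J_\beta(u,\Omega)\ :\ u\in\mathcal V,\ \Omega\in\mathcal E,\ u\ge\eps\big\}.
\end{equation}
Note that $I(\eps)\le J_\beta(v,E)<\infty$.

\begin{lemma}[Constrained minimizers]\label{l:existence}
If $\eps>0$, the infimum in \eqref{e:pb_eps} is attained.
\end{lemma}
\begin{proof}
Along a minimizing sequence, $u_n-v$ is bounded in $H^1_0(D)$ and $\beta\eps^2\Per(\Omega_n)\le J_\beta(u_n,\Omega_n)$. A subsequence therefore converges to an admissible pair in the sense of Lemma \ref{l:lsc}. Both terms of $J_\beta$ are lower semicontinuous along it.
\end{proof}

\begin{lemma}[Adding a set to $\Omega$]\label{l:comparison}
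Let $(u,\Omega)$ be a minimizer in \eqref{e:pb_eps}, with $\eps\in[0,m)$. For every set $A\subset D$ of finite perimeter,
\begin{equation}\label{e:comparison}
\int_{A^{(1)}\cap\partial^*\Omega}u^2\,d\HH^{d-1}\le\int_{\partial^*A}u^2\,d\HH^{d-1}.
\end{equation}
\end{lemma}
\begin{proof}
A point where $\Omega\cup A$ has density $1/2$ cannot lie in $A^{(1)}$. If it lies in $A^{(0)}$, then it lies in $\Omega^{(1/2)}$. Thus \eqref{e:federer} gives, up to an $\HH^{d-1}$-null set,
$$\partial^*(\Omega\cup A)\subset\big(\partial^*\Omega\setminus A^{(1)}\big)\cup\partial^*A.$$
Now \eqref{e:comparison} follows from $J_\beta(u,\Omega)\le J_\beta(u,\Omega\cup A)$.
\end{proof}

The following proposition is the main step of the paper.

\begin{prop}[Uniform non-degeneracy]\label{p:lower}
Let $(u,\Omega)$ be a minimizer in \eqref{e:pb_eps}, with $\eps\in[0,m)$. Then $u\ge c_0=me^{-2\beta R}$.
\end{prop}
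\begin{proof}
Fix $\delta>0$. For $t\in(0,m]$ the set $A_t:=\{u<t\}$ is contained in $D$, up to a null set. The co-area formula in $\R^d$, applied to $\big(\log\frac{t+\delta}{u+\delta}\big)^+\in H^1_0(D)$, gives
$$f(t):=\int_{A_t}\frac{|\nabla u|}{u+\delta}\,dx=\int_0^t\frac{\Per(A_s)}{s+\delta}\,ds<\infty.$$

\noindent{\bf Step 1.} {\it Variation of $\Omega$.}
At a Lebesgue point $x$ of $u$, the set $A_s$ has density $1$ if $u(x)<s$ and density $0$ if $u(x)>s$. Hence, up to $\HH^{d-1}$-null sets, $A_s\subset A_s^{(1)}$ and $u=s$ on $\partial^*A_s$. By Lemma \ref{l:comparison},
\begin{equation}\label{e:levels}
\int_{A_s\cap\partial^*\Omega}u^2\,d\HH^{d-1}\le s^2\Per(A_s)\qquad\text{for almost every }s\in(0,m).
\end{equation}

\noindent{\bf Step 2.} {\it Variation of $u$.}
The function $\zeta:=\big(\frac1{u+\delta}-\frac1{t+\delta}\big)^+$ is bounded and belongs to $H^1_0(D)$. Since $\zeta\ge0$, the pair $(u+h\zeta,\Omega)$ is admissible for all $h>0$. The right derivative of its energy at $h=0$ is non-negative, that is,
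$$\int_{A_t}\frac{|\nabla u|^2}{(u+\delta)^2}\,dx\le\beta\int_{\partial^*\Omega}u\zeta\,d\HH^{d-1}.$$
The product $u\zeta$ vanishes unless $0<u<t$, and in that case
$$u\zeta\le u^2\Big(\frac1{u(u+\delta)}-\frac1{t(t+\delta)}\Big)=u^2\int_u^t\frac{2s+\delta}{s^2(s+\delta)^2}\,ds\le u^2\int_u^t\frac{2\,ds}{s^2(s+\delta)}.$$
By Fubini's theorem and \eqref{e:levels},
$$\int_{A_t}\frac{|\nabla u|^2}{(u+\delta)^2}\,dx\le\int_0^t\frac{2\beta}{s^2(s+\delta)}\Big(\int_{A_s\cap\partial^*\Omega}u^2\,d\HH^{d-1}\Big)ds\le2\beta f(t).$$
The Cauchy--Schwarz inequality now gives $f(t)^2\le2\beta f(t)|A_t|$, and so
\begin{equation}\label{e:key}
f(t)\le2\beta|A_t|.
\end{equation}

\noindent{\bf Step 3.} {\it The isoperimetric inequality.}
Define $\rho(t)\ge0$ by $f(t)=2\beta\omega_d\rho(t)^d$. By \eqref{e:key}, $\omega_d\rho(t)^d\le|A_t|\le|D|$. Therefore $\rho(t)\le R$ and $\Per(A_t)\ge d\omega_d\rho(t)^{d-1}$.

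Suppose that $|A_\tau|>0$ for some $\tau\in(0,m)$. Then $(\tau-u)^+$ is a non-zero element of $H^1_0(D)$, so its gradient is non-zero and $f(\tau)>0$. Thus $\rho$ is positive and absolutely continuous on $[\tau,m]$, and almost everywhere on this interval
$$2\beta\rho'(t)=\frac{f'(t)}{d\omega_d\rho(t)^{d-1}}=\frac{\Per(A_t)}{d\omega_d\rho(t)^{d-1}}\cdot\frac1{t+\delta}\ge\frac1{t+\delta}.$$
Integration gives $\log\frac{m+\delta}{\tau+\delta}\le2\beta R$. Letting $\delta\to0$, we find $\tau\ge c_0$.
\end{proof}

\section{Existence and continuity of minimizers}\label{s:existence}

\begin{prop}[Existence and positivity]\label{p:existence}
Problem \eqref{e:pb} has a solution, and every solution satisfies $u\ge c_0$.
\end{prop}
\begin{proof}
By Lemma \ref{l:existence} and Proposition \ref{p:lower}, $I(\eps)=I(c_0)$ for all $\eps\in(0,c_0)$. For any $(u,\Omega)\in\mathcal V\times\mathcal E$ and any such $\eps$, it follows that
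$$I(c_0)\le J_\beta(u\vee\eps,\Omega)\le J_\beta(u,\Omega)+\beta\eps^2\Per(\Omega).$$
Hence $I(c_0)\le J_\beta(u,\Omega)$, and a pair attaining $I(c_0)$ solves \eqref{e:pb}.

Let now $(u,\Omega)$ be any solution. Comparison with $(u^+,\Omega)$ shows that $u^-\in H^1_0(D)$ has zero gradient. So $u\ge0$, and Proposition \ref{p:lower} applies with $\eps=0$.
\end{proof}

\begin{prop}[H\"older continuity]\label{p:holder}
If $(u,\Omega)$ solves \eqref{e:pb}, then $u\in C^{0,\gamma}_{loc}(D)$ for every $\gamma\in(0,1)$.
\end{prop}
\begin{proof}
The variations $u+h\varphi$, with $\varphi\in C^\infty_c(D)$, show that
\begin{equation}\label{e:laplacian}
\Delta u=\mu:=\beta u\,\HH^{d-1}|_{\partial^*\Omega}\qquad\text{in }D.
\end{equation}
In particular $u$ is positive and subharmonic, hence locally bounded. Take $A=B_r(x)$ in Lemma \ref{l:comparison} and use $u\ge c_0$. For every open $D'\Subset D$ we obtain a constant $C$ such that
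\begin{equation}\label{e:growth}
\Per(\Omega;B_r(x))+\mu(B_r(x))\le Cr^{d-1}\qquad\text{whenever }B_r(x)\subset D'.
\end{equation}

We conclude with a standard potential estimate. Let $\mu_B$ be the restriction of $\mu$ to a ball $B\Subset D$. By \eqref{e:growth}, this finite measure satisfies $\mu_B(B_r(x))\le Cr^{d-1}$ for all $x$ and $r$. Summing over dyadic annuli, we get
$$\sup_{x\in\R^d}\int|x-z|^{2-d-\gamma}\,d\mu_B(z)\le\mu(B)+C\sum_{j\ge0}2^{-j(1-\gamma)}<\infty.$$
Moreover, if $0<|a|\le|b|$, then
$$|G(a)-G(b)|=C\int_{|a|}^{|b|}s^{1-d}\,ds\le C|a|^{2-d}\log\Big(1+\frac{|a-b|}{|a|}\Big)\le C_\gamma|a-b|^\gamma|a|^{2-d-\gamma}.$$
Together these two bounds give $|G*\mu_B(x)-G*\mu_B(\bar x)|\le C|x-\bar x|^\gamma$. Since $u-G*\mu_B$ is harmonic in $B$, the claim follows.
\end{proof}

Parts (i) and (ii) of Theorem \ref{t:main} are now proved.

\section{Regularity of the free boundary}\label{s:regularity}

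Let $(u,\Omega)$ be a solution of \eqref{e:pb}, and set
$$\Reg(\partial\Omega):=D\cap\partial^*\Omega,\qquad\Sing(\partial\Omega):=D\cap\partial\Omega\setminus\partial^*\Omega.$$
Part (iii) of Theorem \ref{t:main} is the combination of the next two theorems.

\begin{teo}\label{t:almost}
The set $\Omega$ satisfies the hypothesis of Theorem \ref{t:tamanini} with $\alpha=\frac14$.
\end{teo}
\begin{proof}
Let $\Omega'\Delta\Omega\Subset B=B_r(x)\subset D'\Subset D$, with $\Per(\Omega';B)<\infty$, and let $\lambda:=\inf_Bu^2/\sup_Bu^2$. From $J_\beta(u,\Omega)\le J_\beta(u,\Omega')$ we get $\lambda\Per(\Omega;B)\le\Per(\Omega';B)$. By part (ii), $1-\lambda\le Cr^{1/2}$. Hence, by \eqref{e:growth},
\[\Per(\Omega;B)-\Per(\Omega';B)\le(1-\lambda)\Per(\Omega;B)\le Cr^{d-1+1/2}.\qedhere\]
\end{proof}

\begin{teo}\label{t:smooth}
The hypersurface $\Reg(\partial\Omega)$ and the restriction of $u$ to it are $C^\infty$.
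\end{teo}
\begin{proof}
Write $x=(y,x_d)\in\R^{d-1}\times\R$ and let $\alpha=\frac14$. After a rigid motion, a given regular point has a neighborhood $Q=B'\times(-2L,2L)\Subset D$ in which $\Omega=\{x_d<\eta(y)\}$, where $\eta\in C^{1,\alpha}(B')$ and $|\eta|<L$. Let $\Gamma$ be the graph of $\eta$ and let $U(y):=u(y,\eta(y))\ge c_0$. We prove by induction that, for all $k\ge1$,
\begin{equation}\label{e:induction}
\eta\in C^{k,\alpha}_{loc}(B')\qquad\text{and}\qquad U\in C^{k-1,\alpha}_{loc}(B').
\end{equation}
The case $k=1$ holds by Proposition \ref{p:holder}. Assume \eqref{e:induction} for some $k$.
\medskip

\noindent{\bf Step 1.} {\it One more derivative for $U$.}
By \eqref{e:laplacian}, the measure $\Delta u$ in $Q$ is the image of $g\,dy$ under $y\mapsto(y,\eta(y))$, where
$$g:=\beta U\sqrt{1+|\nabla\eta|^2}\in C^{k-1,\alpha}_{loc}(B').$$
Given a ball $B''\Subset B'$, choose $\chi\in C^\infty_c(B')$ equal to $1$ on $B''$. Let $w$ be the potential associated with $\chi\eta$ and $\chi g$ in Lemma \ref{l:layer} below. Then $u-w$ is harmonic in $B''\times(-2L,2L)$. By that lemma, $\nabla u$ extends continuously to $\Gamma$ from each side, and its two traces belong to $C^{k-1,\alpha}_{loc}(B')$ as functions of $y$. With either trace we have $\partial_iU=\partial_iu+\partial_du\,\partial_i\eta$. Hence $U\in C^{k,\alpha}_{loc}(B')$.
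\medskip

\noindent{\bf Step 2.} {\it One more derivative for $\eta$.}
Let $\psi\in C^\infty_c(B')$, and choose $\phi\in C^\infty_c(Q)$ with $\phi(y,x_d)=\psi(y)$ for $|x_d|\le L$. For small $|h|$ the map $\Psi_h(x)=x+h\phi(x)e_d$ is a diffeomorphism, and $(u\circ\Psi_h^{-1},\Psi_h(\Omega))$ is admissible. By a change of variables, the energy of this pair in $Q$ is
$$\int_Q\Big|\nabla u-\frac{h\,\partial_du}{1+h\,\partial_d\phi}\nabla\phi\Big|^2(1+h\,\partial_d\phi)\,dx+\beta\int_{B'}U^2\sqrt{1+|\nabla\eta+h\nabla\psi|^2}\,dy.$$
Its derivative at $h=0$ vanishes. With $T:=|\nabla u|^2e_d-2\,\partial_du\,\nabla u$, this reads
$$\int_QT\cdot\nabla\phi\,dx+\beta\int_{B'}U^2\frac{\nabla\eta\cdot\nabla\psi}{\sqrt{1+|\nabla\eta|^2}}\,dy=0.$$
In $Q\setminus\Gamma$ we have $\dv T=-2\,\partial_du\,\Delta u=0$. By Step 1, $T$ is continuous up to $\Gamma$ from each side; let $T_{\rm in}$ and $T_{\rm out}$ be its traces from $\Omega$ and from the complement. The divergence theorem turns the first integral into $\int_{B'}F\psi\,dy$, where
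$$F:=(T_{\rm in}-T_{\rm out})\cdot(-\nabla\eta,1)\in C^{k-1,\alpha}_{loc}(B').$$
The resulting identity extends to $\psi\in C^1_c(B')$, so we may replace $\psi$ by $\psi/(\beta U^2)$. This gives
$$\dv\frac{\nabla\eta}{\sqrt{1+|\nabla\eta|^2}}=\frac{F}{\beta U^2}-\frac{2\,\nabla U\cdot\nabla\eta}{U\sqrt{1+|\nabla\eta|^2}}\in C^{k-1,\alpha}_{loc}(B').$$
By Theorem \ref{t:schauder}, $\eta\in C^{k+1,\alpha}_{loc}(B')$. Thus \eqref{e:induction} holds for $k+1$.
\end{proof}

It remains to prove the linear estimate used in Step 1. It belongs to the classical theory of layer potentials (see Miranda \cite{miranda}), as does the idea of comparing the surface with its tangent plane. We include a direct proof.

\begin{lemma}[Single layer on a graph]\label{l:layer}
Let $k\ge1$ and $\alpha\in(0,1)$. Let $\eta\in C^{k,\alpha}(\R^{d-1})$ and $g\in C^{k-1,\alpha}(\R^{d-1})$ have compact support, and set
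$$w(x):=\int_{\R^{d-1}}G\big(x-(z,\eta(z))\big)g(z)\,dz,\qquad P(y,t):=\nabla w\big(y,\eta(y)+t\big)\quad(t\ne0).$$
As $t\to0^+$ and as $t\to0^-$, $P(\cdot,t)$ converges uniformly, and both limits are of class $C^{k-1,\alpha}$.
\end{lemma}
\begin{proof}
The kernel $K:=\nabla^2G$ is homogeneous of degree $-d$, and its integral over any hyperplane that misses the origin is zero. Indeed, since $\Delta G=0$ there, every entry of $K$ is a linear combination of tangential derivatives of components of $\nabla G$, and $|\nabla G(x)|=C|x|^{1-d}$. Therefore $W(y,t):=\nabla^2w(y,\eta(y)+t)$ can be written as
\begin{equation}\label{e:W}
W(y,t)=\int_{\R^{d-1}}\big[K(z,t+a_1)\,g_1-K(z,t+a_0)\,g_0\big]\,dz,
\end{equation}
where
$$a_1=\eta(y)-\eta(y-z),\qquad a_0=\nabla\eta(y)\cdot z,\qquad g_1=g(y-z),\qquad g_0=g(y).$$
Below, $\partial^\sigma$ is any derivative in $y$ of order $0\le|\sigma|\le k-1$, and $\ell:=|z|+|t|$. By Taylor's formula, for $i=0,1$,
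$$|\partial^\sigma a_i|\le C|z|,\quad|\partial^\sigma(a_1-a_0)|\le C|z|^{1+\alpha},\quad|\partial^\sigma g_i|\le C,\quad|\partial^\sigma(g_1-g_0)|\le C|z|^\alpha.$$
For $a$ between $a_0$ and $a_1$ we have $\ell\le C|(z,t+a)|$, and so $|\partial_d^jK(z,t+a)|\le C_j\ell^{-d-j}$. Now $\partial^\sigma\big[K(z,t+a_i)g_i\big]$ is a finite sum of products
$$\partial_d^jK(z,t+a_i)\;\partial^{\sigma_1}a_i\cdots\partial^{\sigma_j}a_i\;\partial^{\sigma_0}g_i,\qquad\sigma_0+\dots+\sigma_j=\sigma.$$
Each product is $O(\ell^{-d})$, so we may differentiate \eqref{e:W} under the integral sign. Passing from $i=0$ to $i=1$ in one factor at a time changes the product by $O(\ell^{\alpha-d})$. Hence
$$|\partial^\sigma W(y,t)|\le C\int_{\R^{d-1}}(|z|+|t|)^{\alpha-d}\,dz\le C|t|^{\alpha-1}.$$
Since $\partial_tP=We_d$ and $\partial_{y_n}P=W(e_n+\partial_n\eta\,e_d)$ for $n<d$, it follows that
$$|\nabla_{y,t}\,\partial^\sigma P|\le C|t|^{\alpha-1}.$$
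Integrating in $t$, we see that $P(\cdot,t)$ has limits $P_\pm$ in $C^{k-1}$ as $t\to0^\pm$, with an error $O(|t|^\alpha)$. Consequently, for every $t>0$,
$$|\partial^\sigma P_\pm(y)-\partial^\sigma P_\pm(\bar y)|\le Ct^\alpha+Ct^{\alpha-1}|y-\bar y|.$$
The choice $t=|y-\bar y|$ completes the proof.
\end{proof}

\end{document}
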